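# Group Search on a Line by Agents with Any Reliable Majority

Claude

*Autonomous unpublished manuscript*

## Abstract

A group of $n$ unit-speed agents starts at the origin of an infinite line and searches for a target at an unknown location. The agents communicate wirelessly, but up to $f\ge1$ of them are Byzantine: they may conceal the target or announce it where it is not. The problem is solvable exactly when $n\ge 2f+1$, and agents that never separate achieve competitive ratio $9$. For the bare majority $n=2f+1$, this was known to be improvable only when $f=1$, and it was conjectured to be optimal when $f=2$.

We give an algorithm with competitive ratio $7.5$ for **every** $f\ge1$ and **every** $n\ge2f+1$. We also show that no ratio below $2+2\sqrt2\approx4.83$ is achievable once $f/n$ is sufficiently close to $1/2$. The previous asymptotic lower bound was $3$. Finally, for evacuation by $2f+1$ agents with $f$ crash faults, we lower the asymptotic upper bound from $4+2\sqrt2\approx 6.83$ to $6.76$.

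## 1 Introduction

How much a group of searchers gains from wireless communication is a basic question about mobile agents. On a line, agents that communicate only face-to-face need competitive ratio $9$ to evacuate, as a single agent does, while two wireless agents achieve $3$ [3]. Czyzowicz et al. [6] showed that much of this gain survives when some agents can only send and the others can only receive. In their model the defects are known in advance and every message is true. They single out the case of a near majority of faulty agents as a hard problem.

We study that problem under the strongest type of fault, where the defective agents are unknown and may lie. A reliable majority can always stay together and vote at every point. This gives ratio $9$ and makes no use of long-range communication. If the group splits, a disputed report on one side can force the agents on the other side to come and check it, and the adversary may have enough liars to do this many times. We show that splitting nevertheless pays whenever the problem is solvable, by a margin that does not depend on $n$ or $f$.

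### 1.1 Model and preliminaries

We use the model of [4]. The $n$ labelled agents start at the origin and move with speed at most $1$. The target is at an unknown location $y$ with $|y|\ge1$. An agent may *announce* a location when it first visits it, and all agents hear the announcement immediately. A reliable agent announces the target and nothing else. At most $f$ agents are faulty, and an adversary chooses their announcements. An agent that announces twice is evidently faulty, so we consider only its first announcement. An algorithm prescribes the trajectories as a deterministic function of the announcements made so far.

**Definition 1.1.** An agent *contradicts* a location $z$ if it has visited $z$ without announcing it, or has announced another location. A location is *viable* if at most $f$ agents contradict it, and *dead* otherwise.

The viable locations are exactly those where the target could be, given the history. The search ends when only one remains. The competitive ratio of an algorithm is the supremum, over targets and adversaries, of this time divided by $|y|$. We write $B(n,f)$ for the infimum of the ratio over all algorithms.

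**Lemma 1.2.** *Let $n\ge2f+1$, let $y$ be the target, and let $z\ne y$. Suppose that at most $m$ reliable agents have visited neither $y$ nor $z$, and that at least $m$ faulty agents have announced locations other than $z$. Then $z$ is dead.*

*Proof.* A reliable agent that has visited $y$ or $z$ contradicts $z$. There are at least $f+1-m$ such agents, and the $m$ faulty agents also contradict $z$. ∎

We also consider *crash evacuation* [7]. Here faulty agents may stay silent but never lie, and the cost is the time at which the last reliable agent reaches the target. We write $E(n,f)$ for the optimal ratio.

The *lag* of a full-speed leg of a trajectory $X$ is the constant $t-X(t)$ if the leg goes right, and $t+X(t)$ if it goes left. A leg of lag $c$ reaches distance $d$ on the side it is heading for at time $c+d$. Turning there starts a leg of lag $c+2d$.

Some of our trajectories have infinitely many turns near time $0$. Since $|y|\ge1$, the part before time $1$ can be replaced by a straight walk.

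### 1.2 Related work

The optimal ratio $9$ for one searcher is due to Beck and Newman [2]; see also [1]. Search with crash faults was introduced in [5], using staggered zig-zags called proportional schedules. Kupavskii and Welzl [8] proved these optimal, which also gives $B(3,1)\ge5.23$.

Byzantine search was introduced in [4]. That paper proves $B(n,f)\le9$ and conjectures equality for $(n,f)=(3,1)$ and $(5,2)$. For large groups with fault density $\beta=f/n$, its upper bound is $7$ for $\beta\le65/146$ and $9$ for $\beta$ near $1/2$. Its lower bound is $3$ for all $\beta>1/3$. Sun, Sun and Zhang [9] improved many of the upper bounds and showed that $B(3,1)<9$.

The closest work is by Czyzowicz, Killick, Kranakis and Stachowiak [7]. They prove $B(3,1)\le7.437011$, and for crash evacuation they prove $\limsup_{f\to\infty}E(2f+1,f)\le4+2\sqrt2$. To our knowledge, no bound below $9$ was known for $B(2f+1,f)$ with $f\ge2$.

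Our search algorithm borrows several ingredients. Its first phase uses the three-agent trajectories of [7], with rounder parameters. Its second phase ends in staggered zig-zags, as in [5]. Discounting exposed liars and keeping a spare agent at the origin are ideas from [4].

### 1.3 Results

In Section 2 we prove our main result, that $B(n,f)\le7.5$ for all $f\ge1$ and $n\ge2f+1$ (Theorem 2.1). This refutes the remaining case $(5,2)$ of the conjecture in [4], and its analogue for every larger $f$. In the same section we prove that $E(2f+1,f)\le6.76$ for all large $f$ (Theorem 2.5).

In Section 3 we prove a lower bound that tends to $2+2\sqrt2$ as the fault density tends to $1/2$ (Theorem 3.1). Section 4 lists open problems.

## 2 Algorithms and their Competitive Ratios

### 2.1 Byzantine faults

**Theorem 2.1.** *For every $f\ge1$ and $n\ge2f+1$ there is a search algorithm with competitive ratio at most $7.5$.*

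By ignoring surplus agents we may assume $n=2f+1$. We call $7.5|z|$ the *deadline* of location $z$. A leg of lag $c$ that passes $z$ on its way out meets the deadline exactly when $|z|\ge c/6.5$.

*High level idea.* The agents form three groups. When two groups have visited a location, the third is always still able to reach it by its deadline. The third group is diverted only if the location survives the first two visits, and this requires about $n/6$ announcements. Smaller lies have no effect on the trajectories.

If the disputed location is not the target, those $n/6$ agents are liars. By Lemma 1.2, each remaining location may then be skipped by $n/6$ of the other agents. We divide the other agents into five units of that size and route them so that every location is reached in time by four units. Further lies cannot disturb these routes, so the adversary diverts the groups only once. When $n\equiv1\pmod 6$, one agent is left over and needs a rule of its own.

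**First phase.** Round $0$ is the full-speed path through the following (position, time) points:
$$(-8,\,15),\qquad(14.5,\,37.5),\qquad(-2,\,54),\qquad(64,\,120).$$
For $j\in\mathbb Z$, round $j$ is obtained by multiplying positions by $(-2)^j$ and times by $2^j$. Round $j$ ends where round $j+3$ begins, and it is executed by group $j\bmod3$. The group sizes are as follows.

| $n$ | $f$ | group sizes |
|---|---|---|
| $6h+3$ | $3h+1$ | $2h+1,\ 2h+1,\ 2h+1$ |
| $6h+5$ | $3h+2$ | $2h+1,\ 2h+2,\ 2h+2$ |
| $6h+1$, $h\ge1$ | $3h$ | $2h,\ 2h,\ 2h$, and one *spare* agent |

The spare agent moves at full speed and turns at $11.5(-2)^j$ at time $34.5\cdot2^j$.

Every location has the form $(-2)^jx$ with $4<x\le16$, so it suffices to describe the visits to such $x$. Let $A$, $B$ and $C$ be the groups executing rounds $-1$, $0$ and $-2$, respectively. The following visit times can be read off the paths.

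**Observation 2.2.** *Let $4<x\le16$.*

1. *Group $C$ first visits $x$ at time $x+14$.*
2. *Group $B$ does so at time $x+23$ if $x\le14.5$, and at time $x+56$ otherwise.*
3. *Group $A$ does so at time $x+92$.*
4. *The spare does so at time $x+23$ if $x\le11.5$, and at time $x+92$ otherwise.*

Call $(-2)^jx$ *critical* if $4<x\le14.5$. Its *check time* is $2^j(x+23)$, when the second group arrives. Since $92<6.5\cdot14.5$, every non-critical location is visited by all agents before its deadline.

The first phase ends at the first check time at which the location being checked is still viable. Two groups contain more than $f$ agents, so such a location has been announced. There are finitely many announcements, so the first such time is well defined if there is one at all.

**Second phase.** Rescale and reflect so that the first phase ends at a location $x\in(4,14.5]$, at time $x+23$. The groups are then in the following state.

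- Group $A$ is at $5-x$ and moves left with lag $28$. It has visited $[-7.25,4]$.
- Group $B$ is at $x$ and moves right with lag $23$. It has visited $[-8,x]$.
- Group $C$ has visited $x$. It turns, or has already turned, at $16$ at time $30$.

**Lemma 2.3.** *When the first phase ends, every location in $[-7.25,x)$ is dead.*

*Proof.* The critical locations in this interval have earlier check times, so they are dead. A non-critical location $z$ in the interval has been visited by all agents by time $(16+92)/4=27$. Every agent therefore contradicts $z$ or $x$. At most $f$ agents contradict $x$, so at least $f+1$ contradict $z$. ∎

We call the locations $y>x$ and $y<-7.25$ the *remaining* locations. The *exceptional case* is the case in which $n=6h+1$ and $x>11.5$. Put $a=h$ in the exceptional case and $a=h+1$ otherwise. If there is a spare and $x\le11.5$, it is travelling with $B$, and we count it as a member of $B$.

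In all cases each group has at most $2a$ members, and $|B|+|C|\ge f+a$. Since $x$ is viable, at least $a$ members of $B\cup C$ have announced it. We *retire* exactly $a$ of these, and they take no further part. The other group members are divided into five *units* of at most $a$ agents each.

- Units $A_1$ and $A_2$ partition $A$.
- Unit $B_1$ contains as many unretired members of $B$ as possible, up to $a$, but not the spare.
- Unit $C_1$ contains as many unretired members of $C$ as possible, up to $a$.
- Unit $M$ contains the rest of the unretired members of $B\cup C$.

To see that $|M|\le a$, note that at most $3a$ members of $B\cup C$ are unretired. This settles the case in which $B_1$ and $C_1$ are both full. Otherwise, apart from the spare, $M$ contains only the overflow of one group. That overflow is at most $a$, and at most $h-1$ if the spare has joined $B$. In the exceptional case all five units have exactly $h$ members.

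Each unit moves at full speed through a list of turning points, given below. If the last listed point is at distance $d$, the unit then turns at distances $2d,4d,8d,\dots$ on alternating sides.

A *gap* of a unit is an interval of distances, on one side, at which it misses the deadlines of remaining locations. If the unit has reached distance $r$ on that side and next returns with lag $c$, the resulting gap is contained in $(r,c/6.5)$. The tables give the lag after each listed turn, and intervals containing all gaps up to and including the leg after the last listed turn.

**Plan I, for $x\le11.5$.** We distinguish three cases:

- (a) $x\le7.25$;
- (b) $7.25<x\le7.75$;
- (c) $x>7.75$.

Put $L=12.8$ in cases (a) and (b), and $L=(2x+57)/6.5$ in case (c). A unit of $A$ whose first listed point is positive reverses immediately, and so moves right with lag $2x+18$.

| unit | turning points | lags after the turns | left gaps | right gaps |
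|---|---|---|---|---|
| $A_1$ (a), (c) | $19.5,\ -46$ | $2x+57,\ 2x+149$ | $(7.25,L)$ | $(19.5,26.8)$ |
| $A_1$ (b) | $-7.6,\ 19.5,\ -46$ | $43.2,\ 82.2,\ 174.2$ | $(7.6,L)$ | $(19.5,26.8)$ |
| $A_2$ (a), (b) | $x,\ -L,\ 37.3$ | $4x+18,\ {\le}74.6,\ {\le}149.2$ | $(7.25,7.54)$ in (b) only; $(L,22.96)$ | $(x,11.48)$ |
| $A_2$ (c) | $-L,\ 37.3$ | $28+2L,\ {\le}149.2$ | $(L,22.96)$ | none |
| $M$ | $11.5,\ -23$ | $46,\ 92$ | none | $(11.5,14.16)$ |
| $B_1$ | $14.5,\ -36$ | $52,\ 124$ | none | $(14.5,19.08)$ |
| $C_1$ | $16,\ -29$ | $46,\ 104$ | none | none |

**Plan II, for $x>11.5$.** Group $A$ is at $5-x\ge-9.5$, so it has not yet reached its first listed points.

| unit | turning points | lags after the turns | left gaps | right gaps |
|---|---|---|---|---|
| $A_1$ | $-10,\ 21,\ -45$ | $48,\ 90,\ 180$ | $(10,13.85)$ | $(21,27.7)$ |
| $A_2$ | $-14,\ 28$ | $56,\ 112$ | $(14,17.24)$ | none |
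| $M$ | $14.5,\ -18,\ 44$ | $52,\ 88,\ 176$ | $(18,27.08)$ | none |
| $B_1$ | $14.5,\ -36$ | $52,\ 124$ | none | $(14.5,19.08)$ |
| $C_1$ | $16,\ -29$ | $46,\ 104$ | none | none |

In both plans, members of $M$ that come from $C$ make their first turn at $16$ instead. This gives lag $46$, so their lags are no larger than those listed.

The first leftward legs of $M$, $B_1$ and $C_1$ create no gaps. Indeed $46<6.5\cdot7.25$, and the lag $52=6.5\cdot8$ is used only by agents that have already visited $-8$.

**Lemma 2.4.** *The routes have the following properties.*

1. *Every unit visits $x$ by its deadline.*
2. *Every remaining location lies in a gap of at most one unit.*
3. *A unit with $y$ in one of its gaps visits $x$ by time $7.5|y|$.*
4. *In Plan II, a location $y$ that lies in a gap is visited by at least three units by time $6.5|y|$.*

*Proof.* (1) Only $A_1$ and $A_2$ have not already visited $x$. In Plan I they reach it with lag $2x+18$, or $43.2$ in case (b), or $28+2L$ in case (c). Each is at most $6.5x$. For the last, this is equivalent to $38.25x\ge296$, which holds for $x>7.75$. In Plan II the lags are $48$ and $56$.

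(2) For each unit, the lag after the last listed turn is at most four times the distance of that turn. By induction the same holds at every later turn. After such a turn at distance $D$, the unit therefore returns to the same side with lag at most $8D$. Hence every gap not shown in the tables lies in an interval $(D,16D/13)$.

The values of $D$ are the following numbers, multiplied by $4^i$ for $i\ge0$.

| | left | right |
|---|---|---|
| Plan I | $23,\ 29,\ 36,\ 46,\ 74.6$ | $37.3,\ 46,\ 58,\ 72,\ 92$ |
| Plan II | $29,\ 36,\ 45,\ 56,\ 88$ | $28,\ 44,\ 58,\ 72,\ 90$ |

In each of the four infinite sequences, consecutive terms have ratio greater than $16/13$. These gaps are thus disjoint. On each side, the gaps shown in the plan tables are also pairwise disjoint, and they end before the first value of $D$.

(3) If $|y|\ge x$, this follows from (1). In Plan I, a gap containing a distance below $x$ belongs to $A_1$, or to $A_2$ in case (b), because $L>x$. These units visit $x$ by time $52.5<7.5\cdot7.25$. In Plan II, all gaps lie beyond distance $10$, and all units visit $x$ by time $70.5<75$.

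(4) Enlarge each interval $(r,c/6.5)$, including the empty ones, to $(r,c/5.5)$. It suffices to show that $y$ lies in at most two enlarged intervals. The unlisted gaps become $(D,16D/11)$. Since $16/11<(16/13)^2$, no three of these overlap.

On the left, beyond distance $10$, the other enlarged intervals are contained in
$$(10,16.4),\qquad(14,20.4),\qquad(18,32),$$
and the first values of $D$ are $29$ and $36$. On the right, beyond distance $14.5$, they are contained in
$$(14.5,16),\qquad(14.5,22.6),\qquad(16,19),\qquad(21,32.8),$$
and the first values of $D$ are $28$ and $44$. On neither side is a point covered three times. ∎

**The spare in the exceptional case.** When the first phase ends, the spare is at $23-x$. It reverses, visits $x$ at time $3x$, and returns to the origin by time $4x\le58$. It waits there until the first time $t\ge65$ at which some location $z\ne x$ with $|z|=t/6.5$ has been announced. It then walks to one such $z$, arriving at its deadline, and stops.

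We can now prove the main theorem.

*Proof (Theorem 2.1).* Let $y$ be the target. If the first phase never ends, then $y$ is non-critical, because the target is always viable. All agents visit $y$ by its deadline, and Lemma 1.2 with $m=0$ shows that all other locations are then dead. If the first phase ends at $x=y$, the same argument applies, by Lemma 2.4(1) and the rule for the spare.

Otherwise $y$ is a remaining location by Lemma 2.3, and the $a$ retired agents are faulty. Consider the time $7.5|y|$. By Lemma 2.4(3), every reliable agent in a unit has visited $x$ or $y$. So has the spare in the exceptional case, since $3x\le43.5<7.5|y|$. Hence $x$ is dead, by Lemma 1.2 with $m=0$.

If at most $a$ reliable agents have not visited $y$, then Lemma 1.2 with $m=a$ shows that every $z\notin\{x,y\}$ is dead too. By Lemma 2.4(2), this covers all situations but one: the case is exceptional, $y$ lies in a gap, and the spare has not visited $y$.

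In that situation $|y|>10$. By Lemma 2.4(4), at least $3h$ unretired agents visited $y$ by time $6.5|y|$. At most $f-a=2h$ of them are faulty, so $y$ was announced by that time. The spare did not go to $y$, so it went to another announced location $z_0\ne x$ with $|z_0|\le|y|$, and it has arrived there.

The announcer of $z_0$ is faulty and is not one of the retired agents. At most $a+1$ reliable agents have not visited $y$, and the spare has visited $z_0$. Lemma 1.2 therefore applies with $m=a$ to $z_0$, and with $m=a+1$ to every $z\notin\{x,y,z_0\}$. Only $y$ is viable. ∎

### 2.2 Crash faults

**Theorem 2.5.** *For all sufficiently large $f$ we have $E(2f+1,f)\le6.76$.*

*High level idea.* Unlike proportional schedules, our algorithm is asymmetric. About half of the agents drift slowly to the left. The others run to the right and take turns making excursions to the left. An agent that has passed the target silently is faulty and need not evacuate, which allows these excursions to be long.

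*Proof.* Put
$$\lambda=5.76,\quad\alpha=1.76^{1/150},\quad N=f+151,\quad\epsilon=\lambda\alpha^{-N},\quad\ell=\frac{\lambda-2-\epsilon}{2}.$$
A set of $f-150$ *slow* agents moves left at speed $1/2.88$. The other $N$ agents are *fast*. For each $i\in\mathbb Z$, fast agent $i\bmod N$ turns at $D=\alpha^i$ at time $(1+\epsilon)D$. It runs left to $-\ell D$, and then runs right with lag $\lambda D=\epsilon\alpha^ND$ to its next right turning point $\alpha^ND$. When the target is announced, all agents go straight to it.

Suppose the target is $x>0$. The interval $[x,\alpha^{f+1}x)$ contains turning points of $f+1$ distinct fast agents. Each of them passes $x$ with lag less than $\epsilon\alpha^{f+1}x=36x/11$. The target is thus announced by time $47x/11$, and the slow agents arrive by time
$$\frac{47}{11}\Big(1+\frac1{2.88}\Big)x+x<6.76x.$$
A reliable fast agent that has not yet visited $x$ made its last right turn at some $D<x$. It satisfies $t-X(t)\le\lambda D$, so it arrives by time $(\lambda+1)x=6.76x$.

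Suppose the target is $-y<0$. By time $2.88y$ it has been visited by all slow agents, and by every fast agent with a turning point in $[y/\ell,\ 1.88y/(2+\epsilon)]$. As $f\to\infty$, the ratio of these endpoints tends to $1.88^2/2=1.7672$, while $\alpha^{151}<1.7667$. For large $f$ there are therefore at least $(f-150)+151=f+1$ visitors, and the target is announced by time $2.88y$. Every agent arrives by time $2\cdot2.88y+y=6.76y$. ∎

## 3 Lower bounds

When $n\ge2f+2$, two groups of $f+1$ agents can run in opposite directions, and an adversary that only stays silent cannot force a ratio above $3$. A better lower bound has to use lies. Our goal is the following theorem.

**Theorem 3.1.** *For every $c<2+2\sqrt2$ there is a constant $C$ such that $B(n,f)\ge c$ whenever $n>2f$ and $f\ge C(n-2f)$. In particular, there is a $\beta_0<1/2$ such that $B(n,f)\ge c$ whenever $\beta_0\le f/n<1/2$.*

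Write $c=\lambda+1$ and $s=n-2f$. We may assume $3.5\le\lambda<1+2\sqrt2$. Suppose that some algorithm has competitive ratio at most $c$. The deadline of $z$ is now $(\lambda+1)|z|$.

The adversary will tell a bounded number of lies of rapidly increasing size. Each lie keeps a location viable until it has been visited by agents that have also been on the other side. This slows the search by more than the deadlines allow.

We begin with a fault-tolerant counterpart of the knowledge-set argument of [6].

**Definition 3.2.** An agent with trajectory $X$ *abandons* $z$ at time $t$ if $z$ is viable, the agent has not visited $z$, and $t+|z-X(t)|>(\lambda+1)|z|$.

**Lemma 3.3.** *Suppose that $a\le f$ agents have made announcements by time $t$. Then every location whose deadline is at most $t$ is dead. Moreover, for each $z$, fewer than $2(s+a)$ agents have abandoned $z$ by time $t$.*

*Proof.* The search cannot end before $f+1$ agents have made announcements, because distant unvisited locations are viable until then. A viable location could be the target, which proves the first claim.

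For the second claim, take a time at most $t$ at which $z$ is viable and by which all the agents in question have abandoned it. This time precedes the deadline of $z$, and none of these agents can visit $z$ by the deadline. Let $U$ consist of those among them that have made no announcement. No member of $U$ contradicts $z$.

Continue the execution with target $z$. Declare all agents contradicting $z$ faulty, and add further faulty agents from outside $U$ until there are $f$ or none is left. All faulty agents stay silent from now on. By the deadline, at most $a+\max\{0,\,n-|U|-f\}$ agents have made announcements. This must be at least $f+1$, so $|U|<s+a$. Adding the at most $a$ announcers proves the claim. ∎

**The adversary.** Fix a small $\epsilon>0$ with $\lambda(1+\epsilon)\le4$. Put $m_0=\lceil8/\epsilon\rceil$ and $T=10\cdot4^{m_0}$. The *grid distances* are $x_i=(1+\epsilon)^i$ for $0\le i\le N$, where $N$ is the least index with $x_N\ge T$. The *grid locations* are $\pm x_i$. Put
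$$K=4N+7,\qquad S_i=K^is,\qquad b_i=S_{i+1}-S_i=(4N+6)S_i,$$
and assume $f\ge K^{N+2}s$.

Place the target beyond distance $T$ and consider the execution up to time $T$. Rank the visitors of each positive grid location $x_i$ by their first arrival, breaking ties arbitrarily. The visitors of ranks
$$f-S_i+1,\ \dots,\ f-S_i+b_i$$
announce $x_i$, unless they have already made an announcement. There are no other announcements. Fewer than $S_{N+1}\le f$ agents lie, so the execution is legitimate.

**Lemma 3.4.** *Location $x_i$ is viable as long as it has at most $f-S_i+b_i$ visitors.*

*Proof.* An agent that announces $x_j$ with $j>i$ has previously passed $x_i$ without making any announcement. Hence every agent contradicting $x_i$ either is among its first $f-S_i$ visitors or has announced some $x_j$ with $j<i$. There are at most $S_i-s$ agents of the second kind. ∎

Call an agent *good at time $t$* if it has not abandoned any grid location up to time $t$. By Lemma 3.3, fewer than $4(N+1)S_{N+1}$ agents fail to be good at time $T$. Thus any set of more than $f-S_{N+1}$ agents contains one that is good throughout. In particular, every dead location has been visited by such an agent.

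A *good point* is a position $z\neq 0$ and a time $t\le T$ at which some agent is at $z$ and is good. Its *ratio* is $(t+|z|)/|z|$. Let $Q_+(d)$ and $Q_-(d)$ be the infima of the ratios of good points at distance at least $d$ on the right and on the left, respectively.

Both functions are nondecreasing and at least $2$. They are at most $6$ for $d\le4^{m_0}$. Indeed, there is a grid distance $g\in[4^{m_0},2\cdot4^{m_0}]$, and the locations $\pm g$ are dead by time $5g\le T$. The sum $Q_++Q_-$ therefore increases by at most $8$ over the scales $1,4,\dots,4^{m_0}$. Consequently some $d=4^m$ with $0\le m<m_0$ satisfies
$$Q_\pm(4d)\le Q_\pm(d)+\epsilon.$$
Fix this $d$, and write $P=Q_+(d)$ and $Q=Q_-(d)$.

**Lemma 3.5.** *Up to additive errors $O(\epsilon)$, with absolute constants, we have*
$$Q+\frac\lambda P\le\lambda+1,\tag{1}$$
*and at least one of*
$$P+\frac{2\lambda}Q\le\lambda,\tag{2}$$
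$$1+\frac{PQ}\lambda+\frac\lambda Q\le\lambda,\tag{3}$$
$$P\Big(1+\frac1\lambda\Big)+\frac\lambda Q\le\lambda.\tag{4}$$

*Proof.* For (1), take a good point at a position $x\ge4d$ and a time $t$ with $t+x\le(P+2\epsilon)x$. Let $y$ be the largest grid distance less than $(t+x)/\lambda$. Then $y\ge x/2\ge d$.

The agent at this point does not abandon $-y$, so either it has visited $-y$ or $-y$ is dead. In both cases there is a good point at $-y$ no later than $t$. Hence $t\ge(Q-1)y$. Since $(t+x)/y=\lambda+O(\epsilon)$ and $x/y\ge\lambda/P-O(\epsilon)$, inequality (1) follows.

For the second claim, take a good point at a position $-y$ with $y\ge4d$ and a time $t$ with $t+y\le(Q+2\epsilon)y$. Let $x=x_i$ be the largest grid distance less than $(t+y)/\lambda$, and let $y'$ be the largest grid distance less than $Px/\lambda$. Then $x\ge2d$ and $y'\ge d$, and
$$\frac{t+y}x=\lambda+O(\epsilon),\qquad\frac yx\ge\frac\lambda Q-O(\epsilon),\qquad\frac{y'}x\ge\frac P\lambda-O(\epsilon).\tag{5}$$

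If the agent at this point has visited $x$, then $t\ge Px+y$, and (5) gives (2). Otherwise $x$ is dead at time $t$, because the agent is good. By Lemma 3.4, more than $f-S_i+b_i$ agents have then visited $x$.

We claim that some agent visits both $x$ and $-y'$ by time $t$, and is good at the earlier of these two visits.

Let $\tau\le t$ be the first time at which some $x_j$ with $j\ge i$ has more than $f-S_j$ visitors. Before $\tau$, at most $S_i-s$ agents have made announcements. By Lemma 3.3, fewer than $4(N+1)S_i$ agents cease to be good before $\tau$.

More than $f-S_{N+1}$ agents have visited $x$ by time $\tau$, and one of them is good throughout. It reaches $x$ at a time $t_1\le\tau$ with $t_1+x\ge Px>\lambda y'$. If it has already visited $-y'$, the claim holds. If not, then $-y'$ is dead strictly before $t_1$, since otherwise this agent would abandon it. At least $f+1-(S_i-s)$ agents have therefore visited $-y'$ before $\tau$. The number of these that also visit $x$ by time $t$ exceeds
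$$(f-S_i+s)+(f-S_i+b_i)-n=b_i-2S_i=4(N+1)S_i.$$
One of them is good at all times before $\tau$, which proves the claim.

If the agent of the claim visits $-y'$ first, then $t\ge Qy'+x$, and (5) gives (3). If it visits $x$ first, then $t\ge Px+y'$, and (5) gives (4). ∎

*Proof (Theorem 3.1).* We show that no $(P,Q)\in[2,6]^2$ satisfies (1) together with one of (2), (3), (4) exactly.

By the inequality of arithmetic and geometric means, the left side of (3) is at least $1+2\sqrt P\ge1+2\sqrt2>\lambda$. So (3) is impossible.

Dividing by $\lambda$ shows that each of (1), (2) and (4) remains true when $\lambda$ is increased. For these we may therefore take $\lambda=3.83$. The sum of (1) with either (2) or (4) has right side $8.66$.

For (2), the left side of the sum is
$$\Big(P+\frac\lambda P\Big)+\Big(Q+\frac{2\lambda}Q\Big)\ge2\sqrt\lambda+2\sqrt{2\lambda}>9.4.$$
For (4), the bound $P\ge2$ forces $Q>2.92$. The left side of the sum is then
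$$\Big(P+\frac P\lambda+\frac\lambda P\Big)+\Big(Q+\frac\lambda Q\Big)>4.437+4.231>8.66,$$
since the two brackets are increasing for $P\ge2$ and $Q\ge2.92$.

By compactness, the inequalities also have no solution with errors $O(\epsilon)$ once $\epsilon$ is small enough in terms of $\lambda$. This contradicts Lemma 3.5. The theorem follows with $C=K^{N+2}$, which depends only on $\epsilon$. ∎

## 4 Conclusions

Any reliable majority can search a line with competitive ratio $7.5$, however many Byzantine agents there are. Staying together is therefore never optimal when $f\ge1$. As the fault density approaches $1/2$, the asymptotic optimal ratio lies between $2+2\sqrt2$ and $7.5$, compared with the range from $3$ to $9$ in [4].

These bounds do not match, and we have not determined $B(2f+1,f)$ for any $f\ge1$. For $f=1$, the bound $7.437011$ of [7] remains slightly better than ours. Our adversary lies on only one side of the origin, and one that changes sides may force a larger ratio. Our search algorithm diverts its groups only once, and more groups with several diversions may do better. The main remaining question is whether lying is asymptotically more harmful than silence, that is, whether $B(2f+1,f)-E(2f+1,f)$ stays bounded away from zero.
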